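\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\OSP}{\textsc{OSP}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\con}[1]{\langle #1\rangle}

\title{The Randomized Competitive Ratio of Online Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In online set packing, the elements of a family of weighted sets arrive one
  at a time.  Each element announces the sets that contain it and can be given
  to at most $b$ of them, and only the sets that receive all of their elements
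  yield profit.  For sets of size at most $k$ and elements that belong to at
  most $\sigma$ sets, Emek et al.\ [SIAM Journal on Computing 41(4), 2012] gave
  a randomized algorithm with competitive ratio $O(k\sqrt{\sigma/b})$.  Their
  lower bound concerns $b=1$ and $k=\Theta(\sigma)$, and is smaller by a factor
  of $(\log k/\log\log k)^2$.  We determine the optimal randomized competitive
  ratio for all $k\ge2$ and $\sigma>b\ge1$: it is
  $\Theta(k^{1/b}\sqrt{\sigma/b})$, with absolute constants.

  For unit capacities, this shows that the algorithm of Emek et al.\ is optimal
  up to a constant factor, however $k$ and $\sigma$ are related.  For every
  larger capacity, it improves their upper bound by a factor polynomial in $k$.
  The lower bound uses unweighted instances of polynomial size.  The algorithm
  also handles packing integer programs with arbitrary coefficients whose
  constraints arrive online.

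  We also consider the simplest special case, in which an independent set has
  to be maintained while the edges of a graph arrive.  For maximum degree
  $\Delta$, we prove a lower bound of $(\Delta+2)/4$ even on bipartite graphs,
  which is within a factor of two of the known upper bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

In most online packing problems, the constraints are known and the objects to be
packed arrive over time \cite{BE98}.  Sometimes it is the other way around.  A
standard example is a router that forwards large data frames, each of which has
been split into several packets.  When a burst exceeds the capacity of the
outgoing link, some packets must be dropped, and the frames they belong to become
useless.  The router has to choose without knowing which frames will collide
later.  Emek et al.\ \cite{EHMPRR12} introduced \emph{online set packing} to model
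this situation, and Fraigniaud et al.\ \cite{FHPRR16} extended it to packing
integer programs.

Formally, an instance of \emph{online packing} has \emph{items} $1,\dots,n$ with
weights $w_j\ge0$, which are known from the start.  In time step $i$, a constraint
\[ \sum_{j=1}^n a_{ij}x_j\le c_i \qquad (a_{ij}\ge0,\ c_i>0) \]
is revealed.  A set $S$ of items satisfies it if $\sum_{j\in S}a_{ij}\le c_i$.  An
online algorithm maintains sets $\{1,\dots,n\}\supseteq S_0\supseteq
S_1\supseteq\cdots$, where $S_i$ is chosen in step $i$ and has to satisfy the
$i$th constraint.  We say that the algorithm \emph{holds} the items of $S_i$.
Thus, items can be discarded at any time, but they never return.  The profit
$\alg(I)$ on an instance $I$ is the weight of the items held at the end, and
$\opt(I)$ is the largest weight of a set that satisfies all constraints.

We use three parameters.  For integers $k,b\ge1$ and a real $\rho\ge1$, a
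\emph{$(k,b,\rho)$-instance} is one in which
\begin{itemize}
  \item every item has a non-zero coefficient in at most $k$ constraints (\emph{sparsity}),
  \item $a_{ij}\le c_i/b$ for all $i$ and $j$ (\emph{width}), and
  \item $\sum_j a_{ij}\le\rho\, c_i$ for all $i$ (\emph{overload}).
\end{itemize}
Online set packing (\OSP) is the case of $0/1$ coefficients and integer
right-hand sides.  Here, the items are the sets (frames) and the constraints are
the elements (bursts).  The right-hand side of a constraint is its
\emph{capacity}, the number of items in it is its \emph{load}, and the size of
every set is announced in advance.  We write $\OSP(k,b,\sigma)$ for the instances
with sets of size at most $k$ in which all constraints have capacity $b$ and load
at most $\sigma$.  These are $(k,b,\sigma/b)$-instances.  If $k=1$ or
$\sigma\le b$, they can be solved optimally online, so the interesting range is
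$k\ge2$ and $\sigma>b$.  As an example, take $b=1$ and $\sigma=2$.  The items are
then the vertices of a graph of maximum degree at most $k$, the constraints are
its edges, and the algorithm maintains an independent set.

A randomized algorithm is \emph{$c$-competitive} on a class of instances if there
is a constant $\alpha$ such that
\begin{equation}\label{eq:cr}
  \E[\alg(I)]\ge\opt(I)/c-\alpha
\end{equation}
for every instance $I$ of the class.  The adversary is oblivious, that is, $I$
does not depend on the random choices of the algorithm.  Our upper bound holds
with $\alpha=0$.  Our lower bounds allow any $\alpha$ and any amount of
computation.  Randomization is essential here, since deterministic algorithms have
ratio at least $\sigma^{k-1}$ already for $b=1$ \cite{EHMPRR12}.

\subsection*{Organization, Related Work, and Results}

Emek et al.\ \cite{EHMPRR12} analyzed the algorithm that gives every set a random
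priority and assigns every element to the sets of highest priority.  It is
$k\sqrt\sigma$-competitive for $b=1$, and $O(k\sqrt{\sigma/b})$-competitive in
general.  They also proved a lower bound of
$\Omega(k\sqrt\sigma\,(\log\log k/\log k)^2)$ on a family of instances with $b=1$
and $k=\Theta(\sigma)$.  For integer matrices, Fraigniaud et al.\ \cite{FHPRR16}
obtained the ratio $O(C\sqrt\rho)$, where $C\ge k$ is the largest column sum.
Boppana et al.\ \cite{BHR18} determined the exact performance of random priorities
on graphs.  To our knowledge, these are the best previous bounds.  They leave
open whether the logarithmic factors are real, what happens when $k$ is large
compared to $\sigma$, and whether the linear dependence on $k$ persists for larger
capacities.  We answer all three questions by showing that the optimal ratio on
$\OSP(k,b,\sigma)$ is
\[ \Theta\bigl(k^{1/b}\sqrt{\sigma/b}\,\bigr) \]
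throughout the range $k\ge2$, $\sigma>b\ge1$.

Section~\ref{sec:prelim} states the known upper bounds and collects a few tools.
In Section~\ref{sec:upper}, we give an $O(k^{1/b}\sqrt\rho)$-competitive algorithm
for all $(k,b,\rho)$-instances.  It first thins out the instance
deterministically, using the local ratio technique of Bar-Yehuda and Even
\cite{BE85}.  It then applies the sampling and alteration rule that Bansal et al.\
\cite{BKNS12} used to get an offline $O(k^{1/b})$-approximation.

Section~\ref{sec:lower} contains the matching lower bound.  Two of its devices
are known.  One is to split the input into groups that each hide one distinguished
member, so that the algorithm has to guess a random string, and to render the
other members useless afterwards.  This is how Komm et al.\ \cite{KKKK16} reduce
string guessing \cite{BHKKSS14} to preemptive induced subgraph problems; Emek et
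al.\ \cite{EHMPRR12} likewise end their instances by eliminating the sets outside
a planted solution.  The other device, joining two bipartite pieces in one of the
two possible orientations, is familiar from online coloring \cite{Bean76,Vis92}.
The new ingredient is a first phase that leaves the algorithm with
$O(k^{-1/b})$ items per group, while half of the groups remain compatible with each
other.  It joins pieces by sparse random constraints, and a second moment argument
shows that the algorithm gains nothing by concentrating on a few pieces.

In Section~\ref{sec:graphs}, we prove a lower bound with a much better constant for
independent sets in bipartite graphs.

\section{Preliminaries}\label{sec:prelim}

The following two results describe the random priority algorithm.  We need them
only for comparison.

\begin{theorem}[Emek et al.\ \cite{EHMPRR12}]\label{thm:emek}
  The random priority algorithm is $k\sqrt\sigma$-competitive on
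  $\OSP(k,1,\sigma)$, and $O(k\sqrt{\sigma/b})$-competitive on $\OSP(k,b,\sigma)$.
  \qed
\end{theorem}

\begin{theorem}[Boppana et al.\ \cite{BHR18}]\label{thm:boppana}
  On unweighted graphs of maximum degree $\Delta$, the random priority algorithm
  keeps an independent set whose expected size is at least a $2/(\Delta+1)$
  fraction of the optimum.
  \qed
\end{theorem}

Our lower bounds use Yao's principle \cite{Yao77} in the following form.  Suppose
that a random instance always has an optimum of at least $A$, and that every
deterministic algorithm has expected profit at most $B$ on it.  By averaging, every
randomized algorithm has expected profit at most $B$ on some fixed instance from
the support.  If $A$ can be made arbitrarily large while $A/B\ge c$, then no
algorithm has a competitive ratio below $c$, whatever the constant $\alpha$ in
\eqref{eq:cr}.

We write $w(S)$ for the total weight of a set $S$ of items.  We use the standard
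estimates $b!\ge(b/\e)^b$ and $\binom{m}{b}\le(\e m/b)^b$, and the following fact
about sampling without replacement.

\begin{lemma}\label{lm:sample}
  Let $z_1,\dots,z_N\in[0,b]$ have average $\lambda$, where $N\ge2$.  Let $X$ be
  the sum of the $z_i$ over a uniformly random set of $s$ indices.  Then
  $\E[X^2]\le s^2\lambda^2+sb\lambda$.
\end{lemma}

\begin{proof}
  We have
  \[ \E[X^2]=\frac{s(s-1)}{N(N-1)}\sum_{i\ne i'}z_iz_{i'}+\frac sN\sum_i z_i^2
     \le\frac{s^2}{N^2}\,(N\lambda)^2+\frac sN\,bN\lambda\;. \qedhere \]
\end{proof}

\section{Online Packing -- The Upper Bound}\label{sec:upper}

We first show that a larger width reduces the dependence on $k$, even for
arbitrary weights and coefficients.

\begin{theorem}\label{thm:upper}
  There is a polynomial-time randomized online algorithm that, given $k$, $b$, and
  $\rho$, is $8\e\,(2k)^{1/b}\sqrt\rho$-competitive on $(k,b,\rho)$-instances.
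\end{theorem}

Before proving Theorem~\ref{thm:upper}, let us describe the two components of the
algorithm.  We multiply the $i$th constraint by $b/c_i$ when it arrives.  From now
on, we therefore have $c_i=b$, $a_{ij}\in[0,1]$, and $\sum_j a_{ij}\le\rho b$.  Let
$W$ denote the total weight of all items.

The first component is a deterministic \emph{filter} with a parameter
$\theta\ge1$.  It maintains a set $F$, which initially contains all items, and
\emph{residual weights} $r_j$, which initially equal $w_j$.  When the $i$th
constraint arrives, the filter repeats the following step as long as
$\sum_{j\in F}a_{ij}>\theta b$.
\begin{quote}
  Let $\varepsilon:=\min\{r_j/a_{ij}\mid j\in F,\ a_{ij}>0\}$.  Decrease $r_j$ by
  $\varepsilon a_{ij}$ for every $j\in F$, and delete from $F$ one item that
  attained the minimum.
\end{quote}
Let $F_i$ be the set $F$ after the $i$th constraint has been processed, and let
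$F^\theta$ be the final set.  By construction,
$\sum_{j\in F_i}a_{ij}\le\theta b$.  The next lemma says that the filter can damage
the optimum only if the total weight is large.

\begin{lemma}\label{lm:filter}
  We have $w(F^\theta)\ge\opt(I)-W/\theta$.  Moreover, $w(F^\rho)=W$.
\end{lemma}

\begin{proof}
  Let $O$ be an optimal solution, and let $Y$ be the sum of the values
  $\varepsilon$ over all steps of the filter.  Residual weights stay non-negative,
  and a step decreases their sum by at least $\varepsilon\theta b$.  Hence,
  $\theta bY\le W$.  Since $O$ satisfies every constraint, the same step decreases
  $\sum_{j\in O}r_j$ by at most $\varepsilon b$.  Deleted items have residual
  weight zero, so at the end
  \[ w(F^\theta)\ge\sum_{j\in O}r_j\ge w(O)-bY\ge\opt(I)-W/\theta\;. \]
  For $\theta=\rho$, the filter never makes a step.
\end{proof}

The second component turns the output of the filter into a feasible solution.  At
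the beginning, it puts every item into a set $R$ independently with probability
\[ p:=\frac{1}{2\e\,\theta\,(2k)^{1/b}}\;. \]
Following Bansal et al.\ \cite{BKNS12}, we call an item $j\in R\cap F_i$ with
$a_{ij}>0$ \emph{blocked} in step $i$ if
\begin{equation}\label{eq:blocked}
  \sum_{\ell\in R\cap F_i,\ a_{i\ell}\ge a_{ij}}a_{i\ell}>b\;.
\end{equation}
The algorithm $\alg_\theta$ starts with $S_0:=R$.  It obtains $S_i$ from
$S_{i-1}\cap F_i$ by discarding the items that are blocked in step $i$.

\begin{lemma}\label{lm:round}
  The algorithm $\alg_\theta$ is feasible, and
  $\E[\alg_\theta(I)]\ge p\cdot w(F^\theta)/2$.
\end{lemma}

\begin{proof}
  If $S_i$ contains items with a positive coefficient in the $i$th constraint, let
  $j$ be one with the smallest such coefficient.  All of these items are counted on
  the left-hand side of \eqref{eq:blocked}, and $j$ is not blocked.  Hence, $S_i$
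  satisfies the constraint.

  The sets $F_i$ do not depend on $R$.  Fix an item $j\in F^\theta$ and a
  constraint $i$ with $a:=a_{ij}>0$, and condition on $j\in R$.  We bound the
  probability that $j$ is blocked by applying Markov's inequality to a symmetric
  polynomial, as in \cite{SSS95}.  Let $Z$ be the sum of the products
  $a_{i\ell_1}\cdots a_{i\ell_b}$ over all ordered $b$-tuples of distinct items
  from $(R\cap F_i)\setminus\{j\}$.  By independence,
  \[ \E[Z]\le\Bigl(p\sum_{\ell\in F_i}a_{i\ell}\Bigr)^b\le(p\theta b)^b\;. \]

  Suppose that $j$ is blocked in step $i$, and let $Q$ be the set of items other
  than $j$ that are counted in \eqref{eq:blocked}.  Their coefficients lie in
  $[a,1]$ and sum to more than $b-a\ge b-1$, so $|Q|\ge b$.  If any $m\le b-1$ items
  are taken out of $Q$, the remaining coefficients sum to at least
  \[ \max\{b-a-m,\ a\}\ge(b-m)/2\;. \]
  Summing over $\ell_b,\ell_{b-1},\dots,\ell_1\in Q$ in this order gives
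  $Z\ge b!/2^b\ge(b/(2\e))^b$.  Consequently, $j$ is blocked in step $i$ with
  probability at most $(2\e p\theta)^b=1/(2k)$.

  Since $j$ occurs in at most $k$ constraints, it is held at the end with
  conditional probability at least $1/2$, and thus with probability at least $p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  The algorithm tosses a fair coin and runs either $\alg_\rho$ or
  $\alg_{\sqrt\rho}$.  By Lemmas~\ref{lm:filter} and~\ref{lm:round}, its expected
  profit is at least
  \[ \frac12\cdot\frac{1}{4\e(2k)^{1/b}}
     \left(\frac{W}{\rho}+\frac{\opt(I)-W/\sqrt\rho}{\sqrt\rho}\right)
     =\frac{\opt(I)}{8\e(2k)^{1/b}\sqrt\rho}\;. \]
  Every step of the filter deletes an item, so the running time is polynomial.
\end{proof}

For $b=1$, Theorem~\ref{thm:upper} replaces the largest column sum in the bound of
Fraigniaud et al.\ \cite{FHPRR16} by the number of non-zero entries in a column.
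For $b\ge\log_2k$, the ratio is $O(\sqrt\rho)$ and no longer depends on $k$.

\section{Online Set Packing -- The Lower Bound}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is tight already for unweighted set
packing.  We make no attempt to optimize the constant.

\begin{theorem}\label{thm:lower}
  Let $k\ge2$ and $\sigma>b\ge1$ be integers.  Every randomized algorithm for
  $\OSP(k,b,\sigma)$ has competitive ratio at least
  \[ \frac{1}{27000}\cdot k^{1/b}\sqrt{\sigma/b}\;, \]
  even if all sets have weight $1$ and size exactly $k$.  For $\alpha=0$, instances
  with at most $32\,\sigma k^{9/b}$ sets suffice.
\end{theorem}

The items are partitioned into \emph{cells} of $g$ items each, where $g$ is chosen
later.  For a set $U$ of cells, $\con{U}$ denotes the constraint that at most $b$ of
the items in these cells may be held.  The instance has two phases.  The first one
treats all items of a cell alike and is responsible for the factor $k^{1/b}$.  The
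second one reveals which item of each cell was the useful one and is responsible
for the factor $\sqrt{\sigma/b}$.

The first phase is built from the following gadget.  Let $A$ and $B$ be disjoint
sets of $s\ge b$ cells each.  The \emph{gadget on $(A,B)$} consists of the
constraints $\con{U}$ for all sets $U\subseteq A\cup B$ of $b+1$ cells that meet both
$A$ and $B$.  Every item of the gadget occurs in at most
$\binom{2s-1}{b}\le(2\e s/b)^b$ of these constraints.

\begin{observation}\label{obs:gadget}
  If a set $S$ of items satisfies the gadget on $(A,B)$ and contains items from both
  $A$ and $B$, then it contains at most $b$ items from $A\cup B$.
\end{observation}

Otherwise, we could choose $b+1$ items of $S$ in $A\cup B$, including one from $A$ and
one from $B$.  They lie in at most $b+1$ cells.  As $2s\ge b+1$, these cells extend
to a set $U$ for which $\con{U}$ belongs to the gadget and is violated.

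\begin{lemma}\label{lm:phase1}
  Let $b,g,D\ge1$ and $h\ge0$ be integers, and consider $M:=16b\cdot2^{8h}D$ cells of
  $g$ items each.  There is a random sequence of constraints of the form $\con{U}$
  with $|U|\le b+1$ that has the following properties.
  \begin{enumerate}
    \item[(i)] Every item occurs in one constraint if $h=0$, and in at most
      $(740\cdot2^h)^b$ constraints if $h\ge1$.
    \item[(ii)] For every outcome, there is a set $C$ of $M/2$ cells such that
      $|U\cap C|\le b$ for every constraint $\con{U}$ of the sequence.
    \item[(iii)] After the sequence, every deterministic online algorithm holds at
      most $2^{-h}M$ items in expectation.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The constraints are presented in levels $t=0,1,\dots,8h$.  Let
  \[ N_t:=8b\cdot2^t \qquad\text{and}\qquad s_t:=8b\cdot2^{\lceil t/8\rceil}\;, \]
  and note that $s_t$ divides $N_t$.  At level $t$, the cells are partitioned into
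  \emph{blocks}, each of which has a \emph{left side} and a \emph{right side} of $N_t$
  cells.  There are $2^{8h-t}D$ such blocks.

  The blocks of level $0$ and their sides are fixed arbitrarily.  We split each side
  into eight sets $U$ of $b$ cells and present the constraints $\con{U}$.  From then on,
  the algorithm holds at most $b$ items in every cell.

  For level $t\ge1$, we pair up the blocks of level $t-1$ in a fixed way.  For every
  pair $(B',B'')$, we do the following, with fresh random choices.
  \begin{enumerate}
    \item With probability $1/2$, exchange the names of the two sides of $B''$.
    \item Form a block $B$ whose left side is the union of the two left sides and whose
      right side is the union of the two right sides.
    \item Partition each side of $B$ uniformly at random into an ordered list of
      $N_t/s_t$ \emph{bundles} of $s_t$ cells.  For every $i$, present the gadget on the
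      $i$th left bundle and the $i$th right bundle.
  \end{enumerate}

  To prove (i), observe that every item belongs to one gadget per level $t\ge1$.  For
  each $i=1,\dots,h$, there are eight levels with $\lceil t/8\rceil=i$.  Hence, for
  $h\ge1$, an item occurs in at most
  \[ 1+8\sum_{i=1}^h(16\e\cdot2^i)^b\le17\,(16\e\cdot2^h)^b\le(740\cdot2^h)^b \]
  constraints.

  For (ii), let $C$ be the union of the left sides of the $D$ blocks of level $8h$.  Of
  the two sides of any block of any level, one is contained in $C$ and the other is
  disjoint from $C$.  A gadget constraint consists of $b+1$ cells and meets both sides
  of its block, so at most $b$ of its cells are in $C$.  The constraints of level $0$
  consist of only $b$ cells.

  It remains to prove (iii).  Fix a deterministic algorithm.  For a block $B$ of level
  $t$, let $u(B)$ be the number of items of $B$ that are held at the end of level $t$,
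  divided by the number $2N_t$ of its cells.  Let $\Phi_t$ be the expectation of the
  average of $u(B)^2$ over all blocks $B$ of level $t$.  The constraints of level $0$
  guarantee that $\Phi_0\le1$.  We claim that, for $t\ge1$,
  \begin{equation}\label{eq:rec}
    \Phi_t\le\frac45\,\Phi_{t-1}+6\delta_t^2\;,\qquad\text{where }\delta_t:=\frac{b}{2s_t}\;.
  \end{equation}

  Condition on all random choices of the levels below $t$.  This fixes the set $S$ of
  items held at the end of level $t-1$, and the choices of level $t$ are independent of
  it.  Let $B$ be formed from $B'$ and $B''$, and put
  \[ u':=u(B')\;,\qquad u'':=u(B'')\;,\qquad v:=\frac{u'^2+u''^2}{2}\;. \]
  By the \emph{density} of a side we mean the average number of items of $S$ in its
  cells.  The two sides of $B'$ have densities $u'+d'$ and $u'-d'$ for some $d'$ with
  $|d'|\le u'$, and those of $B''$ have densities $u''+d''$ and $u''-d''$ with
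  $|d''|\le u''$.  The densities $\lambda_L$ and $\lambda_R$ of the sides of $B$
  therefore satisfy
  \[ \lambda_L+\lambda_R=u'+u''\le2\sqrt v
     \qquad\text{and}\qquad \lambda_L-\lambda_R=d'\pm d''\;, \]
  where the sign is determined by the coin in step~1.  Taking the expectation over this
  coin, we get
  \begin{equation}\label{eq:sides}
    \E[\lambda_L^2+\lambda_R^2]=\frac{(u'+u'')^2+d'^2+d''^2}{2}\le\frac{4v+2v}{2}=3v\;.
  \end{equation}

  Now consider the $i$th gadget of $B$, and write $s:=s_t$.  Let $X_L$ and $X_R$ be the
  numbers of items of $S$ in its two bundles, and let $Z_i$ be the number of its items
  that are still held at the end of level $t$.  The algorithm can only discard items, so
  Observation~\ref{obs:gadget} yields $Z_i\le\max\{b,X_L,X_R\}$, no matter how it reacts
  to the constraints of this level.  Given the coin, each bundle is a uniformly random
  set of $s$ cells from its side, and every cell contains at most $b$ items of $S$.  By
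  Lemma~\ref{lm:sample} and \eqref{eq:sides},
  \[ \E[Z_i^2]\le b^2+\E[X_L^2]+\E[X_R^2]\le b^2+3s^2v+2sb\sqrt v\;. \]
  Since $u(B)$ is the average of the values $Z_i/(2s)$, convexity gives
  \[ \E[u(B)^2]\le\frac{b^2+3s^2v+2sb\sqrt v}{4s^2}
     =\frac34\,v+\delta_t\sqrt v+\delta_t^2\le\frac45\,v+6\delta_t^2\;, \]
  where the last step uses $\delta_t\sqrt v\le v/20+5\delta_t^2$.  Averaging over the
  blocks and removing the conditioning proves \eqref{eq:rec}.

  We have $\delta_t\le2^{-t/8}/16$ and $\frac45\cdot2^{1/4}+\frac{6}{256}<1$.  By
  induction, \eqref{eq:rec} thus implies $\Phi_t\le2^{-t/4}$ for all $t$.  By the
  Cauchy--Schwarz inequality, the expected number of items held after the last level is
  at most $M\sqrt{\Phi_{8h}}\le2^{-h}M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Each phase may use $\kappa:=\lfloor k/2\rfloor\ge k/3$ constraints per item.  Let
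  \[ K:=\kappa^{1/b}\;,\qquad
     d:=\left\lfloor\frac{\sigma}{b+1}\right\rfloor\;,\qquad
     g:=\left\lfloor\sqrt{\frac{\sigma}{b+1}}\right\rfloor\;. \]
  Then $K\ge1$ and $d\ge g^2\ge1$.  Let $h$ be the largest positive integer with
  $740\cdot2^h\le K$, and let $h:=0$ if there is none.  In both cases, $2^h>K/1480$.
  Let $D$ be any integer with $D\ge gK$.  The instance has $M:=16b\cdot2^{8h}D$ cells of
  $g$ items each, and all items have weight $1$.  In every cell, we pick one
  \emph{distinguished} item, uniformly and independently of all other choices.

  The first phase is the sequence from Lemma~\ref{lm:phase1}.  Its constraints have load
  at most $(b+1)g\le\sigma$.  By property~(i), every item occurs in at most $K^b=\kappa$
  of them.

  The second phase involves only the $M(g-1)$ items that are not distinguished.  Let
  \[ q:=\max\{b,\lfloor bK/\e\rfloor\}+1\;, \]
  so that $q\ge bK/\e$ and $\binom{q-1}{b}\le K^b=\kappa$.  We split these items into
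  \emph{packs} of $d$ items, and the packs into \emph{clusters} of $q$ packs; the last
  pack and the last cluster may be smaller.  For every set of $b+1$ packs of a common
  cluster, we present a constraint of capacity $b$ on their union.  If the last cluster
  has at most $b$ packs, it gets a single constraint on all of its items.  The loads are
  at most $(b+1)d\le\sigma$, and every item occurs in at most $\kappa$ of these
  constraints.

  Finally, we add constraints of load $1$ until every item occurs in exactly $k$
  constraints.  The result is an instance of $\OSP(k,b,\sigma)$ in which the announced
  set sizes carry no information.

  Consider the distinguished items of the cells in the set $C$ from property~(ii).  They
  satisfy all constraints of the first phase, and none of them occurs in the second
  phase.  Hence, the optimum is always at least $M/2$.

  Now fix a deterministic algorithm.  The first phase is independent of the choice of
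  the distinguished items.  Every item held at its end is therefore distinguished with
  conditional probability $1/g$.  By property~(iii), the expected number of
  distinguished items in the final solution is at most
  \[ \frac{2^{-h}M}{g}\le\frac{1480\,M}{gK}\;. \]
  Any $b+1$ items of one cluster occur together in a constraint of the second phase, so
  the final solution contains at most $b$ items per cluster.  The number of clusters is
  $\lceil M(g-1)/(dq)\rceil\le M/(gq)+1$.  Using $M\ge16bD\ge16bgK$, the number of
  non-distinguished items in the final solution is thus at most
  \[ \frac{bM}{gq}+b\le\frac{\e M}{gK}+\frac{M}{16gK}\le\frac{3M}{gK}\;. \]
  Altogether, the expected profit is at most $1483\,M/(gK)$.  As $D$ may be arbitrarily
  large, Yao's principle gives a lower bound of $gK/2966$ on the competitive ratio.  The
  claimed bound follows from
  \[ K\ge\frac{k^{1/b}}{3} \qquad\text{and}\qquad
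     g\ge\frac12\sqrt{\frac{\sigma}{b+1}}\ge\frac13\sqrt{\frac\sigma b}\;. \]
  For $\alpha=0$, we can take $D=\lceil gK\rceil\le2gK$.  Since $2^h\le K$, the number of
  items is then $Mg\le32\,bg^2K^9\le32\,\sigma k^{9/b}$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our main result.

\begin{corollary}\label{cor:main}
  For all integers $k\ge2$ and $\sigma>b\ge1$, the optimal randomized competitive ratio
  on $\OSP(k,b,\sigma)$, with or without weights, is $\Theta(k^{1/b}\sqrt{\sigma/b})$.
  For all integers $k\ge2$ and $b\ge1$ and all $\rho\ge2$, the optimal randomized
  competitive ratio on $(k,b,\rho)$-instances is $\Theta(k^{1/b}\sqrt\rho)$.  The hidden
  constants are absolute.
\end{corollary}

\begin{proof}
  The upper bounds follow from Theorem~\ref{thm:upper} and $(2k)^{1/b}\le2k^{1/b}$.  The
  first lower bound is Theorem~\ref{thm:lower}.  For the second one, apply it with
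  $\sigma:=\lfloor\rho b\rfloor$, which satisfies $\sigma\ge2b>b$ and
  $\rho/2\le\sigma/b\le\rho$.
\end{proof}

\section{Independent Sets in Bipartite Graphs}\label{sec:graphs}

For $b=1$ and $\sigma=2$, every cell is a single item and the second phase is empty.
The constraints of load $2$ then form a bipartite graph with sides $C$ and its
complement.  Theorem~\ref{thm:lower} therefore gives a lower bound of $\Omega(\Delta)$
for maintaining an independent set in a bipartite graph of maximum degree $\Delta$, on
graphs whose size is polynomial in $\Delta$.  If we allow exponentially large graphs, a
variant of the first phase gives a constant that is close to the one in
Theorem~\ref{thm:boppana}.  The proof is in Appendix~\ref{app:graphs}.

\begin{theorem}\label{thm:graphs}
  Let $\Delta\ge1$.  Every randomized algorithm that maintains an independent set under
  edge arrivals, and never takes back a discarded vertex, has competitive ratio at least
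  $(\Delta+2)/4$.  This holds even if the final graph is known to be unweighted,
  bipartite, and $\Delta$-regular.
\end{theorem}

\section{Closing Remarks}\label{sec:closing}

Corollary~\ref{cor:main} determines the randomized competitive ratio of online set
packing up to a constant factor for all values of the three parameters.  For unit
capacities, the bound of Theorem~\ref{thm:emek} cannot be improved by more than a
constant.  For larger capacities, the dependence on the set size drops to $k^{1/b}$,
whereas the square root of the overload cannot be avoided at any capacity.

The random priority algorithm needs no knowledge of the parameters, and each of its
decisions can be made locally.  The algorithm of Theorem~\ref{thm:upper} is given $k$,
$b$, and $\rho$, and it carries residual weights from one constraint to the next.  We do
not know whether the same ratio can be achieved for $b\ge2$ without knowing $\rho$, or
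without keeping such a state.

The leading constants also remain open.  The most natural case is that of unweighted
graphs, where Theorems~\ref{thm:boppana} and~\ref{thm:graphs} place the optimal ratio
between $(\Delta+2)/4$ and $(\Delta+1)/2$.

\appendix

\section{Proof of Theorem~\ref{thm:graphs}}\label{app:graphs}

Let $n$ be a multiple of $2^{\Delta+1}$.  We start with $n/2$ blocks, each of which has
one left and one right vertex, and present the edges in rounds $t=1,\dots,\Delta$.
Before round $t$, every block has $N:=2^{t-1}$ vertices on each side.  We pair up the
blocks uniformly at random.  For each pair, we exchange the names of the sides of the
second block with probability $1/2$.  We then join the left side of each of the two
blocks to the right side of the other one by a uniformly random perfect matching, and
merge the two blocks side by side.

The edges of a round form a perfect matching of all $n$ vertices.  They connect
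previously different blocks, and they go between the two sides of a new block.  The
final graph is therefore simple, bipartite, and $\Delta$-regular, and it has an
independent set of size $n/2$.

Fix a deterministic algorithm, condition on the rounds before $t$, and let $\mu n$ be the
number of vertices it holds at this point.  There are $n/(2N)$ blocks, so two given
vertices from different blocks are joined in round $t$ with probability
\[ \frac{1}{n/(2N)-1}\cdot\frac12\cdot\frac1N=\frac{1}{n-2N}\ge\frac1n\;. \]
At least $\mu n(\mu n-2N)/2$ pairs of held vertices lie in different blocks.  Hence, the
expected number of new edges between two of these $\mu n$ vertices is at least
$\mu^2n/2-N$.  The new edges are disjoint, so each such edge forces the algorithm to
discard a different vertex.

Let $\mu_t$ be the expected fraction of the vertices that are held after round $t$, and
put $f(x):=x-x^2/2$ and $\varepsilon:=2^\Delta/n$.  Since $f$ is concave, Jensen's
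inequality yields
\[ \mu_t\le f(\mu_{t-1})+\varepsilon\;. \]
On $[0,1]$, the function $f$ is increasing with slope at most $1$, and
\[ f\Bigl(\frac{2}{t+1}\Bigr)=\frac{2t}{(t+1)^2}\le\frac{2}{t+2} \]
for all $t\ge1$.  Starting from $\mu_0\le1$, induction gives
$\mu_t\le2/(t+2)+t\varepsilon$.  The expected profit of the algorithm is thus at most
$2n/(\Delta+2)+\Delta2^\Delta$, while the optimum is at least $n/2$.  The theorem follows
from Yao's principle by letting $n$ tend to infinity.
\qed

\end{document}
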